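\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
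\DeclareMathOperator{\Sym}{Sym}

\title[Minimal rational curves with a prescribed cone structure]{Minimal rational curves with a prescribed cone structure and a prescribed distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang showed that a smooth projective variety isotropic for a vector-valued $2$-form is the variety of minimal rational tangents (VMRT) of a partial compactification of a metabelian group. We prescribe the whole field of VMRTs instead of one projective type. We give a necessary and sufficient differential condition for a cone structure with smooth connected fibers to come, near any given point, from a family of minimal rational curves on a complex manifold. This yields an exact criterion on every complex Lie group. For distributions given by complete connections over a vector space, whose Levi tensor may vary, the realization is global, and it is projective for locally nilpotent algebraic data. We also determine which disconnected smooth varieties occur.
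\end{abstract}

\maketitle

\section{Introduction}

{\bf Convention}
\begin{itemize}
\item[1.] Manifolds and maps are holomorphic unless we say otherwise. Manifolds are Hausdorff, and those named $M$, $X$ or $G$ are connected. A Zariski-open set is the complement of a nowhere dense closed analytic set.
\item[2.] $\BP V$ is the space of lines in a vector space $V$. The punctured affine cone over $S\subset \BP V$ is $S^+$, and $T_vS^+\subset V$ is its tangent space at a smooth point $v$.
\item[3.] For a submersion $h$ we write $T^h=\Ker(\rd h)$. A foliation is an integrable subbundle of the tangent bundle. A {\em first integral} of it is a submersion $h$ on an open set where the foliation equals $T^h$.
\end{itemize}

\medskip
We use minimal rational curves on complex manifolds in the sense of \cite[Definition 1.1]{Hw22}.

\begin{definition}
Let $\sK$ be an irreducible component of the normalized space ${\rm RatCurves}(X)$ of rational curves on an $n$-dimensional manifold $X$, with universal family
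$$\sK\stackrel{\rho_\sK}{\longleftarrow}{\rm Univ}_\sK\stackrel{\mu_\sK}{\longrightarrow}X.$$
It is a {\em family of minimal rational curves} if $\mu_\sK$ is proper over some open subset of $X$ with nonempty preimage. A general member is then {\em unbendable}: the pull-back of $TX$ to its normalization is $\sO(2)\oplus\sO(1)^{\oplus d}\oplus\sO^{\oplus(n-1-d)}$ for some $d$. The tangent directions of the members at $x$ form the {\em VMRT} at $x$. If the VMRT at a general point lies in $\BP D$, for a distribution $D$ on a Zariski-open set, then $\sK$ is {\em subordinate to} $D$.
\end{definition}

The Levi tensor ${\rm Levi}^D_x:\wedge^2D_x\to T_xX/D_x$ is induced by the Lie bracket. A submanifold $S\subset\BP W$ is {\em isotropic} for $\omega:\wedge^2W\to U$ if $\omega$ vanishes on every $\wedge^2T_vS^+$. By a theorem of Hwang and Mok (\cite{HM98}; see \cite[Theorem 1.4]{Hw22}), the general VMRT of a family subordinate to $D$ is isotropic for the Levi tensor. Hwang proved the following converse.

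\begin{theorem}[{\cite[Theorem 1.5]{Hw22}}]\label{t.Hwang}
Let $S\subset \BP W$ be a connected smooth projective variety, isotropic for $\omega:\wedge^2W\to U$. Then some complex manifold has a family of minimal rational curves, subordinate to a distribution $D$, for which the pair consisting of ${\rm Levi}^D_x$ and the VMRT is isomorphic to $(\omega,S)$ at all points $x$ of a Zariski-open set.
\end{theorem}

This produces one homogeneous example for each $(\omega,S)$. In general the Levi tensor and the VMRT vary from point to point, and even when their type is constant it need not determine the local geometry. So we ask:

\begin{question}\label{q.main}
Given a distribution $D$ and a field of smooth projective varieties $\sC_x\subset \BP D_x$, when is this field formed by the VMRTs of a family of minimal rational curves?
\end{question}

\begin{definition}
A {\em cone structure} on $M$ is a closed submanifold $\sC\subset \BP TM$ whose projection $\pi:\sC\to M$ is a submersion. We require the fibers $\sC_x$ to be connected, of dimension $d\geq1$, and put $\sV=T^\pi$.
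\begin{itemize}
\item[(i)] A {\em conic connection} is a line subbundle $\sF\subset T\sC$ such that $\rd\pi(\sF_\alpha)$ is the line $\alpha$ for every $\alpha\in\sC$. The images in $M$ of its leaves are its {\em geodesics}.
\item[(ii)] The pair $(\sC,\sF)$ is {\em realized at} $x\in M$ if a neighborhood $O$ of $x$ is an open subset of a manifold $X$ with a family $\sK$ of minimal rational curves, such that taking tangent directions gives a biholomorphism $\mu_\sK^{-1}(O)\to\sC|_O$ which sends $T^{\rho_\sK}$ to $\sF$.
\end{itemize}
\end{definition}

A conic connection has two basic invariants, the characteristic torsion and the cubic torsion, recalled in Section \ref{s.normal}. Both vanish for minimal rational curves, by Hwang--Mok \cite{HM04} and Hwang--Neusser \cite{HN}. Our main result is a complete local answer to Question \ref{q.main}.

\begin{theorem}\label{t.main}
For a cone structure $\sC$ on $M$ with a conic connection $\sF$, the following are equivalent.
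\begin{itemize}
\item[(a)] $(\sC,\sF)$ is realized at some point of $M$.
\item[(b)] $(\sC,\sF)$ is realized at every point of $M$.
\item[(c)] On some nonempty open subset of $\sC$ there are a generator $f$ of $\sF$ and a frame $e_1,\dots,e_d$ of $\sV$ with
\begin{equation}\label{e.main}
(\ad f)^2e_i\in\sF\quad\mbox{and}\quad(\ad f)^4e_i=0\qquad(1\leq i\leq d).
\end{equation}
\end{itemize}
If $d\geq2$, these conditions hold exactly when the characteristic torsion and the cubic torsion vanish.

In {\rm (b)}, the manifold $X$ can be chosen so that $-K_X$ has a metric of positive curvature, and so that the distribution spanned by $\sC$ extends to a distribution on a Zariski-open subset of $X$ to which $\sK$ is subordinate.
\end{theorem}

The fibers may vary in moduli and may be linearly degenerate, and the point in (b) need not be general. For $d=1$ the vanishing of the two torsions is not sufficient (Example \ref{e.limits}).

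The curves in Theorem \ref{t.Hwang} are translates of one-parameter subgroups of the metabelian group with Lie algebra $W\oplus U$. Let now $G$ be any complex Lie group and let $S\subset\BP\fg$ be an irreducible projective variety of positive dimension. We say that $S$ is {\em realized on} $G$ if some nonempty connected open set $O\subset G$ is an open subset of a manifold with a family $\sK$ of minimal rational curves, such that $\mu_\sK$ is proper over $O$ and the branches of members of $\sK$ at each $x\in O$ are exactly the germs of $x\exp(\C v)$, $v\in S^+$.

\begin{theorem}\label{t.Lie}
Let $G$ and $S$ be as above.
\begin{itemize}
\item[(i)] If $S$ is smooth, it is realized on $G$ if and only if, for every $v\in S^+$, the operator $\ad v$ preserves $T_vS^+$ and $(\ad v)^2$ acts on $T_vS^+/\C v$ as a scalar.
\item[(ii)] If $S$ is realized on $G$ and $\ad v$ is nilpotent for all $v\in S^+$, then $S$ is smooth.
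\end{itemize}
\end{theorem}

For nilpotent $\fg$ this decides the question for every $S$. In particular, both smoothness and isotropy are necessary for the curves used in \cite{Hw22} to form a family of minimal rational curves.

\begin{example}
The condition in (i) holds in the following cases.
\begin{itemize}
\item[(1)] $\fg$ is arbitrary and $S$ is isotropic for the Lie bracket.
\item[(2)] $\fg$ is simple and $S$ is any smooth subvariety of the adjoint variety. Here $T_vS^+\subset[\fg,v]$ and $[v,[\fg,v]]=\C v$.
\item[(3)] $\fg=V\otimes V^*$ and $S$ is the Segre product of any two smooth varieties $S_1\subset\BP V$ and $S_2\subset\BP V^*$. For $v=a\otimes\phi$, the operator $\ad v$ acts modulo $v$ by $-\phi(a)$ and $\phi(a)$ on the tangent spaces of the two factors.
\end{itemize}
\end{example}

The next theorem is global. It prescribes the distribution itself, and assumes no homogeneity.

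\begin{theorem}\label{t.global}
Let $W$ be a vector space, $\alpha:M\to W$ a surjective submersion, and $D\subset TM$ a complement to $T^\alpha$. Identify each $D_x$ with $W$, and suppose that the section $\widetilde w$ of $D$ defined by each $w\in W$ is a complete vector field. Let $S\subset\BP W$ be a connected smooth projective variety of positive dimension which is isotropic for every ${\rm Levi}^D_x$.

Then $M$ is Zariski-open in a manifold $X$ with a family of minimal rational curves whose VMRT at every $x\in M$ is $S\subset\BP D_x$. If $M$ is an affine variety, $\alpha$ and $D$ are algebraic, and every $\widetilde w$ is locally nilpotent, then $X$ can be chosen projective.
\end{theorem}

\begin{corollary}\label{c.forms}
Let $\omega$ be a closed $U$-valued $2$-form on $W$ with polynomial coefficients. Let $S\subset \BP W$ be a connected smooth projective variety of positive dimension, isotropic for $\omega_w$ for all $w\in W$. Then some projective bundle over the blowup of $\BP(W\oplus\C)$ along $S$ contains $W\times U$ as a Zariski-open set and has a family of minimal rational curves, subordinate to a distribution, whose Levi tensor and VMRT at $(w,u)$ are $\omega_w$ and $S$.
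\end{corollary}

Constant forms $\omega$ give Theorem \ref{t.Hwang} for $\dim S>0$, on a projective manifold of Picard number at most three. Quasi-projectivity was left open in \cite{Hw22}.

\begin{example}
Nonconstant forms do occur. Let $S\subset\BP W$, $W=\Sym^4\C^2$, be the rational normal quartic. Its tangent planes span the $7$-dimensional summand of $\wedge^2W$, so $S$ is isotropic for a $3$-dimensional space $\Lambda$ of constant $2$-forms. The exterior derivative $W^*\otimes\Lambda\to\wedge^3W^*$ has a kernel, because $15>10$. A nonzero element of the kernel gives a Levi tensor which vanishes over $w=0$ but not identically.
\end{example}

For disconnected varieties there is exactly one further condition.

\begin{corollary}\label{c.disconnected}
Let $S\subset\BP W$ be smooth and projective of pure positive dimension, and let $\omega:\wedge^2W\to U$ be linear. The following are equivalent.
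\begin{itemize}
\item[(a)] Some projective manifold has a family of minimal rational curves, subordinate to a distribution $D$, whose VMRT $\sC_x$ satisfies $(D_x,\Ker{\rm Levi}^D_x,\sC_x)\cong(W,\Ker\omega,S)$ on a Zariski-open set. Here $D$ is understood to be algebraic.
\item[(b)] $S$ is isotropic, and the stabilizer of $(\Ker\omega,S)$ in ${\rm GL}(W)$ permutes the components of $S$ transitively.
\end{itemize}
\end{corollary}

Several ideas used below come from earlier work. Completing geodesics inside a Grassmannian bundle over the space of geodesics is the method of \cite{Hw22}, which was preceded by the contact case \cite{Hw20}. For path geometries, the relation between torsion and rational curves belongs to twistor theory; see \cite{Hi}, \cite{Gr}, \cite{Mc}, and also \cite{DGM}. Germs of unbendable curves with $d=1$ are studied in \cite{HL21}. The proof of Theorem \ref{t.global} is modeled on Ward's correspondence \cite{Wa}. The papers \cite{HN}, \cite{HL24}, \cite{CN} and \cite{Liu} use the torsions to obtain rigidity or classification for special fibers. Here we prove existence for arbitrary fibers. This requires completing all geodesics through a point in a single Hausdorff manifold, and showing that no other member of the family passes through that point.

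Theorems \ref{t.main} and \ref{t.Lie} are local, and Example \ref{e.limits} shows that their direct projective and global analogues are false. We do not characterize the cone structures realized on projective manifolds, and we treat singular fibers only in Theorem \ref{t.Lie} (ii).

Section \ref{s.normal} interprets the equations (\ref{e.main}), and Section \ref{s.complete} constructs $X$. Theorems \ref{t.main} and \ref{t.Lie} are proved in Section \ref{s.positive}, and Theorem \ref{t.global} and its corollaries in Section \ref{s.global}.

\section{Normal pairs of a conic connection}\label{s.normal}

\begin{notation}\label{n.prime}
Fix $(\sC,\sF)$. Given a local generator $f$ of $\sF$, a prime denotes the derivative of a function along $f$, and also the operator induced by $\ad f$ on sections of $T\sC/\sF$. A local frame of $\sV$ is written as a row $e=(e_1,\dots,e_d)$.

The $2d$ sections $e_i,e_i'$ of $T\sC/\sF$ are pointwise independent. Indeed, along $\sC_x$ the vector $v=\rd\pi(f)$ is a local section of $\sC_x^+\to\sC_x$, and $\rd\pi([e_i,f])$ is its derivative along $e_i$. These derivatives are independent modulo $v$, because $\sC_x$ is a submanifold of $\BP T_xM$.
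\end{notation}

We recall the two torsions from \cite[Sections 1.3 and 1.4]{HN}, where they are shown to be holomorphic tensors on $\sC$. The {\em characteristic torsion} vanishes when
$$e''=e'A+eB$$
for some matrices of functions $A,B$. In that case choose an invertible matrix $g$ with $g'=-\frac12Ag$. Then
\begin{equation}\label{e.Phi}
(eg)''=(eg)\,g^{-1}\Phi g,\qquad \Phi=B-\tfrac12A'+\tfrac14A^2 .
\end{equation}
In the frame $eg$, the formula of \cite{HN} for the {\em cubic torsion} reduces, up to sign, to the trace-free part of $g^{-1}\Phi g$. So the cubic torsion vanishes exactly when $\Phi$ is scalar.

\begin{definition}
The pair $(f,e)$ is {\em normal} if $e''=0$, that is, if it satisfies the first condition in (\ref{e.main}).
\end{definition}

\begin{lemma}\label{l.normal}
If a normal pair exists on a nonempty open set, both torsions vanish on $\sC$. If both torsions vanish, normal pairs exist near every point.
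\end{lemma}

\begin{proof}
The first claim follows from the identity theorem, as $\sC$ is connected. For the second, (\ref{e.Phi}) lets us assume $e''=qe$ for a function $q$. Take a local nowhere zero solution of $y''=qy$. Then $y^2(e/y)'=ye'-y'e$ has derivative zero, so $(y^2f,e/y)$ is normal.
\end{proof}

Let $(f,e)$ be normal. Choose local product coordinates $(t,r)\in\Delta\times R$, with $\Delta$ a disc and $R$ a ball, such that $f=\partial_t$. We call $t$ a {\em normal parameter}. Then
\begin{equation}\label{e.abc}
e_i=a_i+tb_i+c_i(t,r)\,\partial_t ,
\end{equation}
where $a_i,b_i$ are vector fields on $R$. These $2d$ fields are pointwise independent by Notation \ref{n.prime}. Hence
\begin{equation}\label{e.j}
j_r:\BP^1\to\Gr(d,T_rR),\qquad t\mapsto\langle a_1+tb_1,\dots,a_d+tb_d\rangle
\end{equation}
is an embedding, and the subspaces corresponding to distinct points meet in $0$. For $t\in\Delta$, the subspace $j_r(t)$ is the projection of $\sV_{(t,r)}$.

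\begin{lemma}\label{l.Mobius}
Two normal pairs near a point define the same curves $j_r(\BP^1)$. Their normal parameters differ by a M\"obius transformation depending holomorphically on $r$.
\end{lemma}

\begin{proof}
The images of the two embeddings $j_r,\widetilde j_r$ share an open arc, so they are equal. The change of parameter is $\widetilde j_r^{-1}\circ j_r$.
\end{proof}

\begin{lemma}\label{l.cubic}
Let $\psi:\BP^1\times R\to R$ be the projection. For a normal pair written as in {\rm(\ref{e.abc})}, the following are equivalent.
\begin{itemize}
\item[(i)] The pair satisfies {\rm(\ref{e.main})}.
\item[(ii)] Each $c_i$ is a polynomial of degree at most $3$ in $t$.
\item[(iii)] $\sV$ extends to a foliation on $\BP^1\times R$ with $\sV\cap T^\psi=0$.
\end{itemize}
If $d\geq2$, these conditions always hold.
\end{lemma}

\begin{proof}
We have $(\ad f)^4e_i=(\partial_t^4c_i)\partial_t$, so (i) and (ii) are equivalent. With $z=1/t$,
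\begin{equation}\label{e.infinity}
ze_i=za_i+b_i-z^3c_i(1/z,r)\,\partial_z .
\end{equation}
Thus (ii) gives an extension as a subbundle, which is integrable by the identity theorem. Conversely, assume (iii). Then $\rd\psi$ maps $\sV_{(t,r)}$ isomorphically onto $j_r(t)$ for all $t\in\BP^1$. So the lift $e_i$ of $a_i+tb_i$ is holomorphic on $\C\times R$, and $ze_i$ is holomorphic at $z=0$. This gives (ii).

Suppose $d\geq2$. Fix $i\neq k$ and put $Q=[a_i+tb_i,a_k+tb_k]$, which has degree at most $2$ in $t$. Since $\sV$ is integrable, projecting $[e_i,e_k]$ to $R$ gives
$$Q+c_ib_k-c_kb_i=\sum_l\gamma_l(a_l+tb_l)$$
for some functions $\gamma_l$. Choose $1$-forms $a^l,b^l$ on $R$ dual to the fields $a_l,b_l$. Applying $a^k$ and $b^k$ yields $\gamma_k=a^k(Q)$ and $c_i=t\,a^k(Q)-b^k(Q)$. So (ii) holds.
\end{proof}

\begin{corollary}\label{c.everywhere}
If {\rm(\ref{e.main})} holds for one pair on a nonempty open set, then normal pairs exist everywhere and all of them satisfy {\rm(\ref{e.main})}. For $d\geq2$ this is the case exactly when both torsions vanish.
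\end{corollary}

\begin{proof}
Existence is Lemma \ref{l.normal}. By Lemma \ref{l.Mobius}, condition (iii) of Lemma \ref{l.cubic} near a point does not depend on the normal pair. The set of points near which it holds is open, and it is closed by the identity theorem applied to $\partial_t^4c_i$. The last claim follows from Lemmas \ref{l.normal} and \ref{l.cubic}.
\end{proof}

\begin{lemma}\label{l.necessary}
Near an unbendable member of a component $\sK$ of ${\rm RatCurves}(X)$, write ${\rm Univ}_\sK=\BP^1\times R$, and let $t$ be an affine coordinate on $\BP^1$. After shrinking $R$, the bundle $T^{\mu_\sK}$ has a frame $e$ on $\C\times R$ such that $(\partial_t,e)$ satisfies {\rm(\ref{e.main})} with $\sF=T^{\rho_\sK}$.
\end{lemma}

\begin{proof}
The nearby members are immersed, with normal bundle $N\cong\sO(1)^{\oplus d}\oplus\sO^{\oplus(n-1-d)}$. On each of them $T^{\mu_\sK}$ is isomorphic to the kernel of $H^0(N)\otimes\sO\to N$, which is $\sO(-1)^{\oplus d}$. Its twist by the divisor $t=\infty$ is therefore trivial for small $R$. A frame of this twist consists of vector fields on $\BP^1\times R$ with at most a simple pole along $t=\infty$. Such fields have the form (\ref{e.abc}) with $\deg_tc_i\leq3$.
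\end{proof}

\section{Completing the geodesics through a point}\label{s.complete}

We need Hausdorff leaf spaces near compact sets. The following lemma is used twice.

\begin{lemma}\label{l.quotient}
Let $N$ be a manifold with a foliation, and let $\sigma\subset A$ be compact subsets of $N$. Assume the following.
\begin{itemize}
\item[(a)] Each point of $A\setminus\sigma$ has a neighborhood $B$ with a first integral which is injective on $A\cap B$.
\item[(b)] Either $\sigma=\emptyset$, or $\sigma$ is a fiber of a proper first integral $h_0:B_0\to X_0$ which has connected fibers and is injective on $(A\cap B_0)\setminus\sigma$.
\end{itemize}
Then a neighborhood $N'$ of $A$ has a surjective first integral $\mu:N'\to X$ such that
\begin{itemize}
\item[(i)] $\mu$ is injective on $A\setminus\sigma$;
\item[(ii)] the fibers of $\mu$ and $h_0$ through any point close to $\sigma$ coincide;
\item[(iii)] if $\mu(p)=\mu(q)$, the identification by $\mu$ of the local leaf spaces at $p$ and $q$ is the holonomy along a path in a leaf of $N$.
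\end{itemize}
\end{lemma}

\begin{proof}
Take a distance function ${\rm dist}$ on $N$ and collapse $\sigma$ by setting
$$\delta(p,q)=\min\{{\rm dist}(p,q),\ {\rm dist}(p,\sigma)+{\rm dist}(q,\sigma)\}.$$
This is a continuous pseudo-metric. If $\sigma=\emptyset$, we put $\delta={\rm dist}$ and $B_0=\emptyset$. Cover $A\setminus B_0$ by open sets $B_1,\dots,B_m$ disjoint from $\sigma$, with first integrals $h_i$ as in (a) having connected fibers. Choose open sets $B_i'\Subset B_i$, $0\leq i\leq m$, which cover a compact neighborhood $N_1$ of $A$.

For $i\neq k$ the compact set $\overline{B_i'}\cap\overline{B_k'}$ misses $\sigma$, and near each of its points $h_i$ and $h_k$ have the same fibers. Lebesgue's covering lemma therefore gives $\epsilon>0$ with two properties.
\begin{itemize}
\item Every subset of $N_1$ of $\delta$-diameter at most $2\epsilon$ lies in some $B_i'$.
\item If $p,q\in B_i'\cap B_k'$ and $\delta(p,q)\leq2\epsilon$, then $h_i(p)=h_i(q)$ if and only if $h_k(p)=h_k(q)$.
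\end{itemize}
For $p,q\in N_1$ write $p\sim q$ if $\delta(p,q)\leq2\epsilon$ and $h_i(p)=h_i(q)$ for one, hence every, $B_i'$ containing both points. This relation is closed.

If $p,q\in A$ and $p\sim q$, then $\delta(p,q)=0$ by (a) and (b). So the compact set of related pairs with $\delta\geq\epsilon$ misses $A\times A$. It then misses $N'\times N'$ for some open neighborhood $N'\subset N_1$ of $A$. If $p\sim q\sim r$ in $N'$, the three points form a set of diameter less than $2\epsilon$. They lie in a single $B_i'$, and so $p\sim r$.

Thus $\sim$ is a closed equivalence relation on $N'$. Near each related pair it is defined by an equation $h_i(p)=h_i(q)$, so it is a submanifold of $N'\times N'$ with submersive projections. By Godement's criterion \cite[Part II, III.12]{Se}, the quotient $X$ is a Hausdorff manifold and the quotient map is a submersion. Properties (i)--(iii) follow from the definition of $\sim$. For (ii), note that points close to $\sigma$ lie in no $B_i'$ with $i\geq1$, and that their whole $h_0$-fibers are close to $\sigma$ because $h_0$ is proper.
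\end{proof}

For the rest of this section we assume condition (c) of Theorem \ref{t.main}. Fix any $x\in M$, and put $S=\sC_x$ and $n=\dim M$.

\begin{proposition}\label{p.bundle}
There are a connected manifold $\sR$ containing $S$, a $\BP^1$-bundle $\psi:\sP\to\sR$, a neighborhood $O$ of $x$, and an open embedding $\sC|_O\subset\sP$ with the following properties.
\begin{itemize}
\item[(i)] $T^\psi=\sF$ on $\sC|_O$, and the fiber $\sC_x$ is a section $\sigma$ of $\psi$ over $S$.
\item[(ii)] $\sV$ extends to a foliation on $\sP$ with $\sV\cap T^\psi=0$.
\item[(iii)] On each fiber $\sP_\ell=\psi^{-1}(\ell)$, the map $p\mapsto\rd\psi(\sV_p)$ has the form {\rm(\ref{e.j})}.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\sF\cap TS=0$, Lemma \ref{l.quotient} applies to the foliation $\sF$, with $A=S$ and nothing collapsed. It gives a first integral $\rho$ from a neighborhood of $S$ onto a manifold $\sR$, which embeds $S$ in $\sR$.

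Choose a normal pair near $s\in S$. Over a neighborhood of $\rho(s)$, the curves (\ref{e.j}) form a $\BP^1$-bundle inside $\Gr(d,T\sR)$. The map $\chi:p\mapsto\rd\rho(\sV_p)$ embeds a neighborhood of $s$ as an open subset of this bundle. By Corollary \ref{c.everywhere} and Lemma \ref{l.cubic}, the foliation $\sV$ extends to the bundle. By Lemma \ref{l.Mobius} and the identity theorem, the germ over $\rho(s)$ of this foliated subbundle of $\Gr(d,T\sR)$ does not depend on the normal pair.

These germs are thus compatible along the compact set $\rho(S)$, and they define $\sP$ after we shrink $\sR$. The map $\chi$ is locally biholomorphic along $S$ and injective on $S$, so it embeds a neighborhood of $S$. As $\pi$ is proper, this neighborhood contains $\sC|_O$ for small $O$.
\end{proof}

\begin{proposition}\label{p.X}
Put $A=\psi^{-1}(S)$. There is a surjective first integral $\mu:N'\to X$ of $\sV$ on a neighborhood of $A$ with the following properties.
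\begin{itemize}
\item[(i)] $\mu$ embeds $A\setminus\sigma$. For small $O$ we have $O\subset X$, $\mu^{-1}(O)=\sC|_O$, and $\mu=\pi$ on $\sC|_O$.
\item[(ii)] For $\ell$ in a neighborhood $\sR'$ of $S$, the curve $C_\ell=\mu(\sP_\ell)$ is smooth and unbendable, and $\ell\mapsto C_\ell$ is an open embedding $\sR'\to{\rm RatCurves}(X)$.
\item[(iii)] The distribution spanned by $\sC|_O$ extends to a meromorphic subbundle of $TX$ to which the curves $C_\ell$ are tangent.
\end{itemize}
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{l.quotient}. Let $p\in A\setminus\sigma$ lie over $s\in S$. The subspace $T_sS\subset T_s\sR$ is the image of $\sV$ at the point of $\sigma$ over $s$. By Proposition \ref{p.bundle} (iii) it meets $\rd\psi(\sV_p)$ in $0$. Hence $\sV_p\cap T_pA=0$, which gives (a).

For (b), take $h_0=\pi$ on $\sC|_O$. In local coordinates $(s,t)$ on $A$ with $\sigma=\{t=0\}$, and coordinates on $M$ centered at $x$, we have $\pi(s,t)=t\,g(s,t)$, where $g(s,0)$ spans the line $s$. So near $\sigma$ the map $\pi|_A$ lifts to the blowup of $M$ at $x$. The lift is transverse to the exceptional divisor, and its restriction to $\sigma$ is the inclusion $S\subset\BP T_xM$. It is therefore an embedding near $\sigma$, and (b) holds for small $O$. The lemma now gives $\mu$ and (i).

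The map $\mu$ embeds $\sP_\ell$ for $\ell\in S$, hence for $\ell$ near $S$. There is an exact sequence
\begin{equation}\label{e.normalbundle}
0\to\sV|_{\sP_\ell}\to T_\ell\sR\otimes\sO\to N_{C_\ell}\to0 .
\end{equation}
By (\ref{e.j}), its first term is $\sO(-1)^{\oplus d}$ and its last term is $\sO(1)^{\oplus d}\oplus\sO^{\oplus(n-1-d)}$. So $H^1(N_{C_\ell})=0$, and $T_\ell\sR\to H^0(N_{C_\ell})$ is an isomorphism. Thus $\ell\mapsto C_\ell$ is a local isomorphism to the Douady space. It is injective on $S$, since these curves have distinct tangents at $x$, and hence injective near $S$. This proves (ii).

Let $\sE$ be the saturation of the coherent subsheaf of $T\sP/\sV$ generated by $T^\psi$ and its iterated brackets with at most $n$ sections of $\sV$. At a general point of $\sC|_O$ lying over $y$, its fiber is the $n$-th osculating space of $\sC_y^+$, which is the linear span of $\sC_y^+$. So $\sE$ is invariant along $\sV$ on $\sC|_O$, and then on $\sP$ by the identity theorem. By Lemma \ref{l.quotient} (iii) it descends to $X$. This proves (iii).
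\end{proof}

\section{Positivity of $-K_X$ and the proof of Theorems \ref{t.main} and \ref{t.Lie}}\label{s.positive}

Keep the setting of Proposition \ref{p.X}. The union $Z=\mu(A)$ of the curves $C_s$, $s\in S$, is a compact analytic subset of $X$. We give it the reduced structure. The component of ${\rm RatCurves}(X)$ containing these curves might have further members through $x$. To remove them by shrinking $X$, we need to bound their area.

\begin{lemma}\label{l.ample}
The line bundle $-K_X|_Z$ is ample. It has degree at least $d+2$ on every irreducible curve in $Z$. The irreducible curves in $Z$ of degree $d+2$ through $x$ are exactly the $C_s$, $s\in S$.
\end{lemma}

\begin{proof}
The manifold $A$ is a $\BP^1$-bundle over $S$ with the section $\sigma$, so it is projective. The normal bundle of $\sigma$ in $A$ is $\sF|_S=\sO_S(-1)$. Put $H=\psi^*\sO_S(1)$ and $L=\sigma+H$, so that $L|_\sigma$ is trivial. The bundle $\mu^*(-K_X)|_A$ has degree $d+2$ on the fibers and is trivial on $\sigma$. Hence it equals $(d+2)L$.

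For an irreducible subvariety $Y\subset A$ of dimension $k\geq1$, not contained in $\sigma$,
$$L^k\cdot Y=H^k\cdot Y+\sigma\cdot H^{k-1}\cdot Y .$$
Both terms are nonnegative. The first is positive unless $Y$ is a union of fibers, and in that case the second is positive. The space $Z$ is Moishezon, and each of its irreducible subvarieties of positive dimension is the bimeromorphic image of such a $Y$. Ampleness follows from the Nakai--Moishezon criterion, which holds on Moishezon spaces (see \cite[Theorem 3.11]{Ko90}).

The case $k=1$ gives the bound on degrees. If a curve $Y$ meets $\sigma$ and $L\cdot Y=1$, then $H\cdot Y=0$, so $Y$ is a fiber.
\end{proof}

The next lemma is a standard patching argument; compare \cite[Proposition 3.3]{DP}.

\begin{lemma}\label{l.metric}
On a neighborhood of $Z$, the bundle $-K_X$ has a metric of positive curvature.
\end{lemma}

\begin{proof}
Choose a tuple $\xi$ of sections of $-mK_X|_Z$ which embeds $Z$. Cover $Z$ by finitely many open subsets of $X$. On the $i$-th one, choose a holomorphic extension $\xi_i$ of $\xi$ and a tuple $g_i$ of generators of the ideal of $Z$. Let $\chi_i$ be a smooth partition of unity near $Z$.

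The local weights $\varphi=\log\sum\chi_i|\xi_i|^2$ define a metric on $-mK_X$ near $Z$. Locally, $\varphi-\log|\xi_i|^2$ is the real part of a combination of the entries of $g_i$ with smooth coefficients. Its complex Hessian at $z\in Z$ therefore vanishes on the Zariski tangent space $T_zZ$. Hence the complex Hessian of $\varphi$ is positive on $T_zZ$.

The function $\eta=\sum\chi_i|g_i|^2$ has complex Hessian $\sum\chi_i|\rd g_i|^2$ at $z$. This is semipositive, with kernel $T_zZ$. By compactness, $\varphi+c\eta$ has positive complex Hessian along $Z$ for large $c$, and hence near $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Clearly (b) implies (a), and (a) implies (c) by Lemma \ref{l.necessary}. The statement about $d\geq2$ is Corollary \ref{c.everywhere}.

Assume (c), fix $x\in M$, and take $X$ from Proposition \ref{p.X}. By Lemma \ref{l.metric}, we may assume that $X$ has a K\"ahler form representing $c_1(-K_X)$. Choose connected neighborhoods $X\Supset X_1\Supset X_2\Supset\cdots$ of $Z$ with intersection $Z$, and balls $O_k\subset X_k$ shrinking to $x$. Since $S$ is connected, the curves $C_s$ lie in a single component $\sK_k$ of ${\rm RatCurves}(X_k)$. All members of $\sK_k$ have area $d+2$.

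We claim that for some $k$, every member of $\sK_k$ meeting $O_k$ is of the form $C_\ell$ with $\ell\in\sR'$. Otherwise choose a counterexample $\Gamma_k$ for each $k$. By Bishop's compactness theorem \cite{Bi}, a subsequence converges, both as currents and in the Hausdorff sense, to an effective $1$-cycle. This cycle lies in $Z$, passes through $x$, and has degree $d+2$. By Lemma \ref{l.ample} it is a single curve $C_s$ with multiplicity one.

Cover the smooth curve $C_s$ by finitely many coordinate polydiscs in which it is an axis. For large $k$, the part of $\Gamma_k$ in each polydisc is a branched cover of degree one of the axis, hence a graph. So $\Gamma_k$ converges to $C_s$ as a submanifold. It then belongs to the open subset $\sR'$ of the Douady space for large $k$. This contradiction proves the claim.

Take $k$ as in the claim and put $\sK=\sK_k$. Choose a ball $O\subset O_k$ around $x$ so small that Proposition \ref{p.X} (i) holds, $\psi(\sC|_O)\subset\sR'$, and $C_\ell\subset X_k$ for all $\ell\in\psi(\sC|_O)$. These curves form a connected family, so they belong to $\sK$. By the claim they are all the members of $\sK$ which meet $O$. Therefore
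$$\mu_\sK^{-1}(O)=\mu^{-1}(O)=\sC|_O,$$
and this is proper over $O$. Under this identification $T^{\rho_\sK}=\sF$, and the tangent direction at $\alpha\in\sC|_O$ is $\rd\pi(\sF_\alpha)=\alpha$. So $(X_k,\sK)$ realizes $(\sC,\sF)$ at $x$. The final assertion follows from Lemma \ref{l.metric}, Proposition \ref{p.X} (iii), and the irreducibility of $\sK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Lie}]
Use left translations to regard $G\times S$ as a subset of $\BP TG$. On the smooth locus of $S$ choose local coordinates $s_i$ and a local section $v(s)$ of $S^+\to S$, and put $u_i=\partial v/\partial s_i$. We identify elements of $\fg$ with left-invariant vector fields. The curves $x\exp(\C v)$ are the geodesics of the conic connection generated by $f=v(s)$. For $e_i=\partial/\partial s_i$,
\begin{equation}\label{e.Lie}
[f,e_i]=-u_i,\qquad[f,[f,e_i]]=-[v,u_i].
\end{equation}
So the characteristic torsion vanishes if and only if $\ad v$ preserves $T_vS^+$. In that case $A$ is the matrix of $\ad v$ on $T_vS^+/\C v$, while $A'=B=0$. Thus $\Phi=A^2/4$, and the condition in (i) says exactly that both torsions vanish.

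{\em Sufficiency in} (i). For $d\geq2$, apply Theorem \ref{t.main}. Let $d=1$. If $A\equiv0$, then $(f,e)$ is normal and $(\ad f)^3e=0$, so (\ref{e.main}) holds. Otherwise rescale $v$ on an open set so that $A=1$. Then $[v,u]=u+cv$ for a function $c(s)$. From $\rd v/\rd s=[v,u]-cv$ we get
$$\frac{\rd}{\rd s}\,{\rm tr}(\ad v)^k=-kc\,{\rm tr}(\ad v)^k\qquad(k\geq1).$$
So the spectrum of $\ad v(s)$ on $\fg$ is a fixed finite set multiplied by $\exp(-\int c\,\rd s)$. It contains $1$ for every $s$, which forces $c=0$. Now (\ref{e.Lie}) gives $[f,[f,e]]=[f,e]$. In coordinates with $f=\partial_t$, and with $z=\exp t$, this means
$$e=a+zb+(c_1z+c_2z^2)\partial_z,$$
where $a,b,c_1,c_2$ do not depend on $z$. Thus $(\partial_z,e)$ satisfies (\ref{e.main}), and Theorem \ref{t.main} applies.

{\em Necessity in} (i). Suppose that $S$, smooth or not, is realized on $G$. All branches of members of $\sK$ in $O$ are smooth. So tangent directions define a proper surjective map $\tau:\mu_\sK^{-1}(O)\to O\times S$. Its fibers are finite, because a curve is determined by a branch. Hence $\tau$ is locally biholomorphic on a dense open set, and there it sends $T^{\rho_\sK}$ to $\sF$. By Lemma \ref{l.necessary}, both torsions vanish on an open set. The condition in (i) then holds at all smooth points of $S$.

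{\em Proof of} (ii). Now $A^2$ is scalar and nilpotent, so $\Phi=0$. By (\ref{e.Phi}), the parameter $t$ of the curves $x\exp(tv)$ is a normal parameter. By Lemmas \ref{l.Mobius} and \ref{l.necessary}, it is a M\"obius function on the normalization of the member, at all points of a dense open subset of $\mu_\sK^{-1}(O)$. This says that a Schwarzian derivative vanishes, so it holds on all of $\mu_\sK^{-1}(O)$ by continuity.

By Sard's theorem we can choose $x\in O$ such that all members through $x$ are free (cf.\ \cite[II.3.10, II.3.11]{Ko96}). Then $\widetilde S=\mu_\sK^{-1}(x)$ is a compact manifold and $\tau:\widetilde S\to S$ is bijective. The tangent space of $\widetilde S$ at a curve $h:(\BP^1,0)\to(X,x)$ is
$$H^0(h^*TX\otimes\sO(-1))/H^0(T\BP^1\otimes\sO(-1)).$$
By the previous paragraph, the curves $\kappa$ near a given point of $\widetilde S$ have parameterizations $h_\kappa:\BP^1\to X$, holomorphic in $\kappa$, with $h_\kappa(t)=x\exp(tv(\kappa))$ for small $t$. After rescaling $t$, we may assume that $v(\kappa)$ lies in a fixed affine hyperplane not containing $0$.

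If a tangent vector $\xi$ is killed by $\rd\tau$, then $\rd v(\xi)=0$. The derivative of $h_\kappa$ along $\xi$ then vanishes for small $t$, hence on $\BP^1$, and so $\xi=0$. Thus $\tau$ is an embedding and $S$ is smooth.
\end{proof}

\begin{example}\label{e.limits}
The following examples show the limits of the two theorems.
\begin{itemize}
\item[(1)] For a projective structure on a surface $M$, take $\sC=\BP TM$. Both torsions vanish for reasons of rank. If (\ref{e.main}) holds, then $Z$ is a compact surface in the connected surface $X$. So $X=Z$ is the contraction of the $(-1)$-section of $A$. Hence $X=\BP^2$ and the geodesics are lines. A non-flat projective structure is therefore not realized, and the second condition in (\ref{e.main}) is needed when $d=1$.
\item[(2)] Let $S_b\subset\BP^2$, $b\in\Delta$, be a family of smooth quartics whose image in the moduli space lies on no algebraic curve. On $\C^3\times\Delta$ take the lines in $\C^3\times\{b\}$ with directions in $S_b$. Here $(\ad f)^2e=0$, so the structure is realized. It is not realized on a projective manifold, where the moduli map of the VMRTs would be algebraic of rank one.
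\item[(3)] For $G={\rm SL}_2$, the variety $S=\BP\fg$ satisfies Theorem \ref{t.Lie} (i). The set $O$ cannot be Zariski-open in $G$. Indeed, the general curve $x\exp(\C v)$ through $x$ also passes through $-x$, whereas an unbendable curve cannot move with two points fixed.
\end{itemize}
\end{example}

\section{A partial compactification of $M$ and the proof of Theorem \ref{t.global}}\label{s.global}

In this section $S\subset\BP W$ is smooth and projective of pure dimension $d\geq1$. It may be disconnected.

\begin{notation}\label{n.flat}
We start from the flat model of \cite[Example 1.6]{Hw22}. Let $Y$ be the blowup of $\BP(W\oplus\C)$ along $S$, let $H\subset Y$ be the proper transform of $\BP W$, and put $X_0=Y\setminus H$. The points of the divisor $J_0=X_0\setminus W$ are the pairs $([v],w\bmod T_vS^+)$ with $[v]\in S$ and $w\in W$.

The affine lines in $W$ with directions in $S$ form a manifold $\sR_0$, whose points are the pairs $([v],w\bmod\C v)$. Their closures form a $\BP^1$-bundle $\sP_0\to\sR_0$. It has a section at infinity $\Sigma_0$, with complement $W\times S$. The evaluation map $\mu_0:\sP_0\to X_0$ satisfies $\mu_0^*J_0=\Sigma_0$, and on $\Sigma_0$ it is given by
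$$([v],w\bmod\C v)\mapsto([v],w\bmod T_vS^+).$$
So $\mu_0$ is a surjective submersion, and its fibers over $J_0$ are affine spaces under $T_vS^+/\C v$.
\end{notation}

\begin{proposition}\label{p.global}
Assume the hypotheses of Theorem \ref{t.global}, except the connectedness of $S$. Then $\alpha:M\to W$ extends to a submersion $X\to X_0$, where $M$ is the preimage of $W$. The closures in $X$ of the orbits of the fields $\widetilde v$, $v\in S^+$, are smooth unbendable curves, and they form an open subset $\sR$ of ${\rm RatCurves}(X)$. In the algebraic case, $X\to X_0$ is an affine morphism of algebraic varieties.
\end{proposition}

\begin{proof}
In the algebraic case, the flows $\exp(\widetilde w)$ depend algebraically on $w$. Indeed, for a regular function $h$ on $M$, the closed subsets $\{w\mid\widetilde w^kh=0\}$ cover $W$, so one of them is all of $W$.

Each orbit of $\widetilde v$ maps isomorphically onto a line in $W$. Let $\sR\to\sR_0$ be the space of these orbits. Over the domain of a local section $r\mapsto(w(r),s(r))$ of $W\times S\to\sR_0$, it is the pull-back of $M$ by $r\mapsto w(r)$. The transition maps are flows. So $\sR$ is a manifold, affine over $\sR_0$ in the algebraic case. Put $\sP=\sR\times_{\sR_0}\sP_0$, with projection $\beta:\sP\to\sP_0$. Then $\beta^{-1}(W\times S)=M\times S$.

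If $u,u'\in T_vS^+$, the bracket $[\widetilde u,\widetilde u']$ lies in $T^\alpha$, and it lies in $D$ by isotropy. So it vanishes. On $M\times S$ take $f=\widetilde{v(s)}$ and $e_i=\partial/\partial s_i$, with $v(s)$ and $u_i$ as in (\ref{e.Lie}). Then $[f,e_i]=-\widetilde u_i$ and $[f,[f,e_i]]=0$. In (\ref{e.abc}) we may take $t$ to be an affine coordinate along the lines of $W$, and then $\deg_tc_i\leq1$.

By (\ref{e.infinity}), the foliation $\sV$ with leaves in the sets $\{x\}\times S$ extends to $\sP$. Along $\beta^{-1}(\Sigma_0)\cong\sR$ it is spanned by the images of the $\widetilde u_i$. The same formula on $\sP_0$ shows that $\rd\beta$ maps $\sV$ isomorphically onto $T^{\mu_0}$ at every point.

For $p,q\in\sP_0$ with $\mu_0(p)=\mu_0(q)$, we define an isomorphism
$$\phi_{q,p}:\beta^{-1}(p)\to\beta^{-1}(q).$$
Over $w\in W$ both fibers are $\alpha^{-1}(w)$, and we take the identity. Let $F$ be a fiber of $\mu_0$ over $J_0$. The complete commuting fields $\widetilde u$, $u\in T_vS^+$, define an action of $T_vS^+/\C v$ on $\beta^{-1}(F)$. It covers the simply transitive action on $F$, and we let $\phi_{q,p}$ be the action of $q-p$. In both cases $\phi_{r,q}\circ\phi_{q,p}=\phi_{r,p}$.

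The map $(p,q,y)\mapsto\phi_{q,p}(y)$ is holomorphic. This is clear over $W$. Over $J_0$, join $p$ to $q$ by a path in $F$ and lift it to the leaf of $\sV$ through $y$. Nearby paths in fibers of $\mu_0$ lift to nearby leaves, and the endpoints of the lifts are given by $\phi$. So $\phi$ is locally given by the holonomy of $\sV$, which is holomorphic. In the algebraic case, $\phi$ is a holomorphic map of smooth varieties which is algebraic on the dense open set lying over $W$. Hence it is a morphism.

Thus $\phi$ is a descent datum for the surjective submersion $\mu_0$. It gives a manifold $X\to X_0$ with $\sP=X\times_{X_0}\sP_0$ and $X|_W=M$. The space $X$ is Hausdorff, since locally over $X_0$ it is the restriction of $\sP$ to a section of $\mu_0$. In the algebraic case we use faithfully flat descent of affine morphisms \cite[VIII.2.1]{SGA}.

The projection $\sP\to X$ is a first integral of $\sV$. It embeds each fiber of $\sP\to\sR$, because $\mu_0$ embeds each line. So (\ref{e.normalbundle}) applies. It shows that the curves are unbendable and that the injective map $\sR\to{\rm RatCurves}(X)$ is an open embedding.
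\end{proof}

\begin{proof}[Proof of Theorem \ref{t.global}]
Take $X$ from Proposition \ref{p.global}. In the algebraic case it is affine over the quasi-projective variety $X_0$, hence quasi-projective, and we replace it by any smooth projective compactification.

Since $S$ is connected, so is $\sR$. Let $\sK$ be the component containing it. The members contained in $X\setminus M$ form a proper analytic subset of $\sK$. Its complement $\sK^o$ is therefore connected, and $\sR$ is open in $\sK^o$.

Suppose that $\ell_k\in\sR$ converges to $\kappa\in\sK^o$. Choose points $x_k$ on the curves $\ell_k$ converging to a point of $M$ on $\kappa$. For large $k$, the curve $\ell_k$ is the image of a point $(x_k,s_k)\in M\times S$. As $S$ is compact, a subsequence of $\ell_k$ converges in $\sR$, and so $\kappa\in\sR$. Thus $\sR=\sK^o$ and $\mu_\sK^{-1}(M)=M\times S$. This is proper over $M$, and the VMRT at each point of $M$ is $S$.
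\end{proof}

\begin{proof}[Proof of Corollary \ref{c.forms}]
Write $\omega=\rd\theta$ with $\theta$ polynomial. On $M=W\times U$ let $D$ be defined by $\rd u=\theta$. The fields $\widetilde w=(w,\theta(w))$ are locally nilpotent, and $[\widetilde w_1,\widetilde w_2]=(0,\omega(w_1,w_2))$. So Proposition \ref{p.global} applies.

The construction commutes with translations by $U$, so $X\to X_0$ is an algebraic principal $U$-bundle. Its class lies in
$$H^1(X_0,\sO)\otimes U=\varinjlim_k H^1(Y,\sO(kH))\otimes U .$$
Hence for some $k$ there is an extension of vector bundles
$$0\to U\otimes\sO(kH)\to E\to\sO\to0$$
on $Y$ such that $X$ is the preimage of the section $1$ over $X_0$. So $\BP E$ is a smooth projective compactification of $X$, and the proof of Theorem \ref{t.global} applies to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.disconnected}]
Let $Q\subset{\rm GL}(W)$ be the stabilizer of $(\Ker\omega,S)$.

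Assume (a). Isotropy is the theorem of Hwang and Mok. Over a smaller Zariski-open set, the isomorphisms in (a) form a principal $Q$-bundle, and the union of the VMRTs is the associated bundle with fiber $S$. This union is irreducible, being dominated by ${\rm Univ}_\sK$. So $Q$ is transitive on the components of $S$.

Assume (b). We may take $U=\wedge^2W/\Ker\omega$. By \cite[Lemme 5.11]{BS}, some finite subgroup $\Gamma\subset Q$ meets every component of $Q$. It is then transitive on the components of $S$. Apply Proposition \ref{p.global} to $M=W\times U$ with $D$ defined by $\rd u=\frac12\omega(w,\rd w)$. The group $\Gamma$ preserves all the data, so it acts on the quasi-projective manifold $X$ and on $\sR$.

Choose a connected smooth algebraic curve $B$ with a free action of $\Gamma$. Then $(X\times B)/\Gamma$ is smooth and quasi-projective, and we take a smooth projective compactification of it. The manifold $(\sR\times B)/\Gamma$ is open in its space of rational curves, and it is connected by transitivity. The argument in the proof of Theorem \ref{t.global} shows that the component containing it is proper over $(M\times B)/\Gamma$, with VMRT $S$. The distribution $D\oplus0$ on $M\times B$ descends to the quotient, and its Levi tensor has kernel $\Ker\omega$.
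\end{proof}

\begin{thebibliography}{HM04}
\bibitem[Bi]{Bi} E. Bishop, Conditions for the analyticity of certain sets, Michigan Math. J. 11 (1964).
\bibitem[BS]{BS} A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, Comment. Math. Helv. 39 (1964).
\bibitem[CN]{CN} A. \v{C}ap and K. Neusser, Geometry of conic connections, arXiv:2607.03604.
\bibitem[DP]{DP} J.-P. Demailly and M. P\u{a}un, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, Ann. of Math. 159 (2004).
\bibitem[DGM]{DGM} M. Dunajski, S. Gindikin and L. J. Mason, Solitons and admissible families of rational curves in twistor spaces, arXiv:math-ph/0403021.
\bibitem[Gr]{Gr} D. A. Grossman, Torsion-free path geometries and integrable second order ODE systems, Selecta Math. 6 (2000).
\bibitem[SGA]{SGA} A. Grothendieck, Rev\^etements \'etales et groupe fondamental (SGA 1), Lecture Notes in Math. 224, Springer, 1971.
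\bibitem[Hi]{Hi} N. J. Hitchin, Complex manifolds and Einstein's equations, in: Lecture Notes in Math. 970, Springer, 1982.
\bibitem[Hw20]{Hw20} J.-M. Hwang, Varieties of minimal rational tangents of unbendable rational curves subordinate to contact structures, J. Math. Soc. Japan 74 (2022), arXiv:2101.05409.
\bibitem[Hw22]{Hw22} J.-M. Hwang, Partial compactification of metabelian Lie groups with prescribed varieties of minimal rational tangents, arXiv preprint, April 2022.
\bibitem[HL21]{HL21} J.-M. Hwang and Q. Li, Unbendable rational curves of Goursat type and Cartan type, J. Math. Pures Appl. (2021).
\bibitem[HL24]{HL24} J.-M. Hwang and Q. Li, Characteristic conic connections and torsion-free principal connections, J. Math. Pures Appl. (2024).
\bibitem[HM98]{HM98} J.-M. Hwang and N. Mok, Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation, Invent. Math. 131 (1998).
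\bibitem[HM04]{HM04} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves, Asian J. Math. 8 (2004).
\bibitem[HN]{HN} J.-M. Hwang and K. Neusser, Cone structures and parabolic geometries, Math. Ann. 383 (2022), arXiv:2010.14958.
\bibitem[Ko90]{Ko90} J. Koll\'ar, Projectivity of complete moduli, J. Differential Geom. 32 (1990).
\bibitem[Ko96]{Ko96} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.
\bibitem[Liu]{Liu} Y. Liu, On isotrivial cone structures of highest weight type, arXiv:2607.29140.
\bibitem[Mc]{Mc} B. McKay, Rational curves and ordinary differential equations, arXiv:math/0507087.
\bibitem[Se]{Se} J.-P. Serre, Lie algebras and Lie groups, Lecture Notes in Math. 1500, Springer, 1992.
\bibitem[Wa]{Wa} R. S. Ward, On self-dual gauge fields, Phys. Lett. A 61 (1977).
\end{thebibliography}

\end{document}
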